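\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ahom}{\overline{\mathbf{a}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\overline{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Ginzburg-Landau maximum by interpolation]{Tightness of the Ginzburg-Landau maximum by Gaussian interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

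\begin{abstract}
Schweiger, Wu and Zeitouni showed that the maximum of a uniformly convex Ginzburg-Landau field in a planar box of size $N$ is tight around $\sqrt{\g}\,(2\log N-\frac34\log\log N)$. We give a short proof by interpolating between this field and the Gaussian free field. The interpolation needs a single estimate on the mean of a tilted field, which we derive from the inequalities of Brascamp-Lieb and Nash.
\end{abstract}
\maketitle

\section{Introduction and main results}

Fix an even potential $V\in C^2(\R)$ whose second derivative is Lipschitz and takes values in an interval $[c_-,c_+]\subset(0,\infty)$. Write $Q_N=(-N,N)^2\cap\Z^2$. The Ginzburg-Landau field is the random function $\phi\colon\Z^2\to\R$ that vanishes outside $Q_N$ and has law
\begin{equation}\label{e:GL}
\mu_N(d\phi)\propto\exp\Big(-\sum_bV(\nabla\phi(b))\Big)\prod_{x\in Q_N}d\phi(x).
\end{equation}
The sum runs over the nearest-neighbour edges that meet $Q_N$. (In \cite{SWZ24} every edge is counted twice, which amounts to replacing $V$ by $2V$.) For $V(t)=t^2/2$ one obtains the discrete Gaussian free field (DGFF), whose covariance we denote by $G_N$. For $N\ge2$ let
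\[m_N=2\log N-\tfrac34\log\log N.\]

\subsection{Main result}
We give a new proof of the main theorem of \cite{SWZ24}.

\begin{theorem}[Schweiger-Wu-Zeitouni]\label{t:main}
There is $\g=\g(V)>0$ with the following property. For each $\eps>0$ one can find $C_\eps<\infty$ such that
\[\mu_N\Big(\Big|\max_{x\in Q_N}\phi(x)-\sqrt{\g}\,m_N\Big|\le C_\eps\Big)>1-\eps\qquad\text{for all }N\ge2.\]
\end{theorem}

The only property of $\mu_N$ that the proof uses is an approximate Gaussian integration by parts formula. We write $\partial_y=\partial/\partial\phi(y)$.

\begin{theorem}\label{t:ibp}
There is $\ahom=\ahom(V)\in[c_-,c_+]$ with the following property. Let $W\in C^2(\R^{Q_N})$ be concave, with $\sum_y|\partial_yW|\le K$ everywhere, and let $\nu$ be the probability measure proportional to $e^W\mu_N$. Then for every $x\in Q_N$,
\begin{equation}\label{e:ibp}
\Big|\E_\nu\Big(\phi(x)-\frac1\ahom\sum_{y\in Q_N}G_N(x,y)\,\partial_yW(\phi)\Big)\Big|\le C_K,
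\end{equation}
where $C_K$ depends only on $K$ and $V$.
\end{theorem}

We will prove Theorem \ref{t:main} with $\g=1/(2\pi\ahom)$. This is the effective stiffness, as in \cite{SWZ24}. Indeed, taking $W=\lambda\phi(0)$ in \eqref{e:ibp} and integrating in $\lambda$ gives $\log\E_{\mu_N}e^{\lambda\phi(0)}=\frac12\lambda^2\g\log N+O(|\lambda|)$ for $|\lambda|\le1$. The choice $\lambda=t/\sqrt{\log N}$ then shows that $\Var\phi(0)\sim\g\log N$.

\subsection{Earlier work}
Bramson and Zeitouni \cite{BZ12} settled the Gaussian case. For general $V$, Belius and Wu \cite{BW20} found the leading order of the maximum, and Wu and Zeitouni \cite{WZ19} obtained tightness along a subsequence. The proof of Theorem \ref{t:main} in \cite{SWZ24} builds approximate random walks out of harmonic averages. It relies on Miller's coupling \cite{M11} and on quantitative homogenization of the Helffer-Sj\"ostrand equation \cite{AW22,W22}, and then carries out barrier and second moment arguments for these walks.

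None of these tools is used here. Besides textbook facts, we import three results: the Brascamp-Lieb inequality \cite{BL76}, Nash's heat kernel estimates in the lattice form of \cite{GOS01}, and the value of the expected maximum of the DGFF \cite{BZ12}. The last of these is the source of the $\log\log N$ term. Everything needed to pass from the DGFF to a general $V$, including the homogenization estimate, is proved below.

Several ideas are borrowed. Interpolation goes back to Slepian and Kahane \cite{K86}. It was applied to the soft maximum by Chatterjee \cite{C05}, and to non-Gaussian vectors by Nourdin, Peccati and Viens \cite{NPV14}. For other models, the maximum has been reduced to the Gaussian case by a coupling \cite{BH22,BGH23}. Driving two Langevin dynamics by the same noise is a device of Funaki and Spohn \cite{FS97}, also central in \cite{M11}. The work closest to Section \ref{s:ibp} is that of Armstrong and Dario \cite{AD24}, who use tilted dynamics as correctors and estimate them by concentration. Differences of solutions are compared with the linearized equation in \cite{AFK21}. Our use of an adjoint corrector is Tartar's method of oscillating test functions \cite{MT97}.

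\subsection{Outline of the proof}
Let $\psi$ be an independent centered Gaussian field with covariance $G_N/\ahom$. We replace the maximum by the soft maximum
\begin{equation}\label{e:softmax}
F_\beta(X)=\frac1\beta\log\sum_{x\in Q_N}e^{\beta X(x)}
\end{equation}
with $\beta$ fixed, and we follow a smoothed tail probability of $F_\beta$ along the path $\sqrt t\,\phi+\sqrt{1-t}\,\psi$. Its derivative is a weighted sum of expectations of the form \eqref{e:ibp}. The hypotheses on $W$ hold because $F_\beta$ is convex and its gradient is a probability vector. Tightness therefore passes from $F_\beta(\psi)$ to $F_\beta(\phi)$, and then to the maximum, which lies between $2F_{2\beta}-F_\beta$ and $F_\beta$. This is done in Section \ref{s:comparison}, which can be read independently of Section \ref{s:ibp}.

Up to the factor $\ahom$, the left side of \eqref{e:ibp} is the mean of $V'(\nabla\phi)-\ahom\nabla\phi$ tested against $\nabla G_N(x,\cdot)$. In Section \ref{s:ibp} we show that each dyadic scale $R$ contributes at most a negative power of $R$. The corrector used for this is the difference of two dynamics on a torus, with slopes $s$ and $0$, divided by $s$. We take $s$ slightly larger than $1/R$. Then $s$ is large enough that we can apply Brascamp-Lieb to the two dynamics separately, and small enough that Nash's estimate controls the nonlinearity.

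\section{Set-up and tools}

\subsection{Notation}
Constants $C,c>0$ depend only on $V$, unless a subscript indicates otherwise. Let $Q_R(z)=z+Q_R$ and $\cQ_R(z)=z+[-R,R]^2\cap\Z^2$, with $z$ omitted if $z=0$.

Edges $b=(b^-,b^+)$ are oriented so that $b^+-b^-\in\{e_1,e_2\}$. For a function $u$ on vertices we set $u^\pm(b)=u(b^\pm)$ and $\nabla u=u^+-u^-$, so that
\begin{equation}\label{e:leibniz}
\nabla(\xi u)=\xi^-\nabla u+u^+\nabla\xi.
\end{equation}
A vector $p\in\R^2$ is identified with the edge function $p\cdot(b^+-b^-)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_r$ refer to counting measure, $\nabla^*$ is the adjoint of $\nabla$, and $\nabla^k$ stands for any $k$-fold difference in coordinate directions.

The matrix $G_N$ is the inverse of $\nabla^*\nabla$ on $Q_N$ with zero boundary values, and we extend it by zero. With $d_N(x)=N-|x|_\infty$ we have, uniformly in $N$, $x\in Q_N$, $y\in\Z^2$ and $r\ge1$,
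\begin{gather}
2\pi G_N(x,y)=\log_+\frac{d_N(x)}{1\vee|x-y|}+O(1),\label{e:green}\\
\sum_{z\in Q_N\colon d_N(z)\le r}G_N(x,z)\le Cr^2.\label{e:layer}
\end{gather}
Both are standard. For \eqref{e:green}, place $Q_N$ between $Q_{d_N(x)}(x)$ and a half-plane, and use the asymptotics of the potential kernel \cite[Chapter 4]{LL10}. For \eqref{e:layer}, comparison with the one-dimensional Green function gives $\sum_{z_2}G_N(x,z)\le N-|z_1|$, and likewise with the coordinates exchanged.

\subsection{The Brascamp-Lieb inequality}
Suppose that the Hessian of $H\in C^2(\R^D)$, with $D$ finite, is bounded below by a constant positive definite matrix $\mathcal A$. By \cite{BL76}, the probability measure proportional to $e^{-H}$ satisfies
\begin{equation}\label{e:BL}
\Var F\le\E\langle\partial F,\mathcal A^{-1}\partial F\rangle.
\end{equation}
The same is true after adding a linear function to $H$, so $\langle h,\phi\rangle$ is sub-Gaussian with variance proxy $\langle h,\mathcal A^{-1}h\rangle$. In particular, if $\E\phi=0$, then
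\begin{equation}\label{e:BLmax}
\E\max_{i\le n}\langle h_i,\phi\rangle^2\le C\log(2n)\max_{i\le n}\langle h_i,\mathcal A^{-1}h_i\rangle.
\end{equation}

\subsection{Nash's estimates}
Let $a_t(b)\in[c_-,c_+]$ be continuous in $t$. Let $P=P_{t',t}$ be the solution operator, from time $t'$ to time $t$, of $\partial_tu=-\nabla^*(a\nabla u)$ on $\Z^2$. Its kernel $P(x,z)$ is a stochastic matrix. With $\tau=1+t-t'$, the Nash-Aronson upper bound and the Nash continuity estimate \cite[Appendix B]{GOS01} state that
\begin{equation}\label{e:nash}
P(x,z)\le\frac C\tau\exp\Big(-\frac{|x-z|}{C\sqrt\tau}\Big),\qquad
|Pu(x)-Pu(y)|\le C\|u\|_\infty\Big(\frac{|x-y|}{\sqrt\tau}\Big)^\alpha.
\end{equation}
Here $C$ and $\alpha\in(0,1)$ depend only on $c_\pm$. We fix this $\alpha$ from now on. Using the first bound on the first half of $[t',t]$ and the second bound on the second half, we get
\begin{equation}\label{e:nash1}
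|Pu(x)-Pu(y)|\le\frac{C\|u\|_1}\tau\Big(1\wedge\frac{|x-y|}{\sqrt\tau}\Big)^\alpha.
\end{equation}
These bounds also hold, for $x,y\in\cQ_N$, for the operator $P^N$ that solves the equation in $Q_N$ with zero boundary values. The first one does because killing decreases the kernel. For the second, reflect $u$ oddly and $a$ evenly across the sides of the square to obtain a bounded solution on $\Z^2$.

\subsection{Langevin dynamics}
Let $B=(B_t(x))_{t\in\R,\,x\in\Z^2}$ be independent two-sided Brownian motions. We call a process \emph{stationary} if it is a function of the increments of $B$ that commutes with time shifts. Such processes are jointly stationary in the usual sense, and we omit the time inside expectations. If $Y$ is stationary and $C^1$ in time, with $Y$ and $\partial_tY$ integrable, then
\begin{equation}\label{e:stat}
\E\,\partial_tY=0.
\end{equation}

Let $D\subset\Z^2$ be finite and let $H\in C^2(\R^D)$ be uniformly convex. Any two solutions of $d\phi=-\partial H(\phi)\,dt+\sqrt2\,dB$ approach each other exponentially fast. Sending the starting time to $-\infty$ thus produces a stationary solution, which we call \emph{the dynamics of $H$}. It is reversible, and its law at each time is proportional to $e^{-H}$.

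The noise cancels in the difference of two dynamics. The resulting equation can be written in linear form, since
\[V'(\nabla\phi)-V'(\nabla\eta)=a[\phi,\eta]\,\nabla(\phi-\eta),\qquad a[\phi,\eta]:=\int_0^1V''\big(\nabla\eta+\theta\nabla(\phi-\eta)\big)\,d\theta\in[c_-,c_+].\]
Here is a first application.

\begin{lemma}\label{l:osc}
Let $\nu$ be as in Theorem \ref{t:ibp}, and let $r\ge2$. If $D\subset\cQ_N$ has diameter at most $r$, then $\E_\nu(\osc_D\phi)^2\le C_K\log^2r$.
\end{lemma}

\begin{proof}
Let $\phi$ and $\phi'$ be the dynamics belonging to $\nu$ and $\mu_N$. Then $w=\phi-\phi'$ solves $\partial_tw=f-\nabla^*(a\nabla w)$ in $Q_N$, where $a=a[\phi,\phi']$ and $f=\partial W(\phi)$. Since $P^N_{-T,0}w_{-T}\to0$ in probability as $T\to\infty$, Duhamel's formula gives $w_0=\int_0^\infty P^N_{-t,0}f_{-t}\,dt$. As $\|f\|_1\le K$, it follows from \eqref{e:nash1} that $\osc_Dw_0\le CK\log r$ almost surely.

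The field $\phi'$ is centered because $V$ is even. For $x,y\in D$, the quantity $\langle\delta_x-\delta_y,G_N(\delta_x-\delta_y)\rangle$ is at most the effective resistance between $x$ and $y$ in $\Z^2$, hence at most $C\log r$. So \eqref{e:BLmax} gives $\E(\osc_D\phi')^2\le C\log^2r$.
\end{proof}

\section{Approximate integration by parts}\label{s:ibp}

In this section we prove Theorem \ref{t:ibp}. Throughout, $R\ge4$ is a power of two, $e\in\{e_1,e_2\}$, and
\[M=R^{\alpha/4},\qquad s=s_R=M/R.\]

\subsection{The corrector}
Let $\T=\T_R$ be the torus $\Z^2/8R\Z^2$, with vertex set $(-4R,4R]^2\cap\Z^2$. Functions on $\T$ are also viewed as periodic functions on $\Z^2$, but their norms are taken over one period. For $p\in\R^2$ and $\eta\in\R^\T$ put
\[H_p(\eta)=\sum_{b}V\big((p+\nabla\eta)(b)\big)+\tfrac12\bar\eta^{\,2},\qquad\bar\eta=\frac1{|\T|}\sum_{x\in\T}\eta(x),\]
and let $\E_p$ refer to the corresponding Gibbs measure. This measure is translation invariant and $\bar\eta$ is a standard Gaussian, so $\E_p\eta=0$. The Green function of $\T$, acting on functions of mean zero, is bounded by $C\log R$. Moreover $\nabla(\nabla^*\nabla)^{-1}\nabla^*$ is an orthogonal projection. Hence \eqref{e:BLmax} and \eqref{e:BL} give, for every edge function $h$,
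\begin{equation}\label{e:torus}
\E_p\|\eta\|_\infty^2\le C\log^2R,\qquad\Var_p\langle h,V'(p+\nabla\eta)\rangle\le\frac{c_+^2}{c_-}\|h\|_2^2.
\end{equation}
By the symmetries of the torus and the evenness of $V$, there is a number $\ahom_R$, the same for both choices of $e$, such that
\begin{equation}\label{e:meanflux}
\E_0V'(\nabla\eta)=0,\qquad\E_{se}V'(se+\nabla\eta)=\ahom_R\,se.
\end{equation}

From now on $\eta$ denotes the dynamics of $H_0$.

\begin{lemma}\label{l:corrector}
We have $c_-\le\ahom_R\le c_+$. Moreover, there is a stationary process $\chi$ on $\T$ such that, with
\[v(x)=e\cdot x+\chi(x),\qquad\tilde a=a[\eta+sv,\eta],\qquad q=\tilde a\nabla v-\ahom_Re,\]
the backward equation $\partial_t\chi=\nabla^*q$ holds, and
\begin{align}
\E\|\chi\|_\infty^2&\le Cs^{-2}\log^2R,&\E\langle h,q\rangle^2&\le Cs^{-2}\|h\|_2^2\quad\text{for all deterministic }h,\label{e:cor1}\\
\E\|\nabla v\|_2^2&\le CR^2,&\|\nabla v\|_\infty&\le CR^{1-\alpha/2}\quad\text{almost surely}.\label{e:cor2}
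\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: Construction.}
By reversibility, $(\eta_{-t})$ solves the Langevin equation for $H_0$ with some Brownian motions $\hat B$, whose increments are determined by the path. Let $\hat\eta$ be the dynamics of $H_{se}$ driven by $\hat B$, and set $\chi_t=(\hat\eta_{-t}-\eta_t)/s$. Then
\[s\,\tilde a_t\nabla v_t=V'(se+\nabla\hat\eta_{-t})-V'(\nabla\eta_t),\qquad\partial_t\chi=\nabla^*(\tilde a\nabla v)+\bar\chi/|\T|.\]
Averaging over $\T$ gives $\partial_t\bar\chi=\bar\chi/|\T|$, so $\bar\chi=0$ by stationarity. As $\nabla^*e=0$, we obtain $\partial_t\chi=\nabla^*q$. By \eqref{e:meanflux} we have $\E q=0$. Thus \eqref{e:cor1} follows by applying \eqref{e:torus} to $\eta$ and to $\hat\eta$ separately.

\emph{Step 2: Energy estimates.}
By the inequalities of Young and Poincar\'e,
\begin{equation}\label{e:energy}
\tfrac12\partial_t\|\chi\|_2^2=\langle\nabla\chi,\tilde a\nabla v\rangle\ge\tfrac{c_-}2\|\nabla\chi\|_2^2-CR^2\ge cR^{-2}\|\chi\|_2^2-CR^2.
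\end{equation}
Hence $\|\chi_0\|_2^2\le e^{-cT/R^2}\|\chi_T\|_2^2+CR^4$. Letting $T\to\infty$ and using stationarity, we find that almost surely
\begin{equation}\label{e:chiL1}
\|\chi\|_1\le CR\|\chi\|_2\le CR^3.
\end{equation}
The identity in \eqref{e:energy} and \eqref{e:stat} also give $\E\langle\nabla\chi,\tilde a\nabla v\rangle=0$. Together with $\E q=0$ this yields
\[S:=\E\langle\nabla v,\tilde a\nabla v\rangle=\E\langle e,\tilde a\nabla v\rangle=\ahom_R|\T|.\]
We have $S\ge c_-\E\|\nabla v\|_2^2\ge c_-|\T|$, and $S\le(c_+|\T|S)^{1/2}$ by Cauchy-Schwarz. This proves the bounds on $\ahom_R$ and on $\E\|\nabla v\|_2^2$.

\emph{Step 3: The pointwise bound.}
In reversed time, $v$ is a solution of linear growth of the parabolic equation on $\Z^2$ with coefficients $\tilde a$. So $v_0=Pv_{R^2}$, where $P$ satisfies \eqref{e:nash} and \eqref{e:nash1} with $\tau=1+R^2$. Let $x,y$ be neighbours. The geometric mean of \eqref{e:nash1} and the first bound in \eqref{e:nash} gives
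\[|P(x,z)-P(y,z)|\le CR^{-2-\alpha/2}e^{-|x-z|/(CR)}.\]
Since $P$ preserves constants, we may subtract $e\cdot x$ from $v$. Periodicity and \eqref{e:chiL1} then give
\[|v_0(x)-v_0(y)|\le CR^{-2-\alpha/2}\sum_{z\in\Z^2}e^{-|x-z|/(CR)}\big(|x-z|+|\chi_{R^2}(z)|\big)\le CR^{1-\alpha/2}.\qedhere\]
\end{proof}

\subsection{A single scale}
We say that $\xi\colon\Z^2\to\R$ is a \emph{test function for $Q_R(z)$} if it vanishes outside $Q_R(z)$ and $|\nabla^k\xi|\le R^{-1-k}$ for $k=0,1,2$.

\begin{lemma}\label{l:local}
Let $\phi$ and $f$ be continuous stationary processes on $\cQ_{2R}$ and $Q_{2R}$, respectively, such that
\[d\phi=\big(f-\nabla^*V'(\nabla\phi)\big)\,dt+\sqrt2\,dB\quad\text{in }Q_{2R}.\]
Suppose that $A^2:=\E\|\phi\|_\infty^2+\E\|f\|_1^2+\log^2R$ is finite. Then every test function $\xi$ for $Q_R$ satisfies
\[\big|\E\langle\xi^-e,V'(\nabla\phi)-\ahom_R\nabla\phi\rangle\big|\le C\Big(\frac{A\log R}M+\frac{A^2}{M^2}\Big).\]
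\end{lemma}

\begin{proof}
Put $w=\phi-\eta$, $a=a[\phi,\eta]$ and $f'=f+\bar\eta/|\T|$. Then, using \eqref{e:torus},
\[\partial_tw=f'-\nabla^*(a\nabla w)\quad\text{in }Q_{2R},\qquad\E\|w\|_\infty^2+\E\|f'\|_1^2\le CA^2.\]

\emph{Step 1: Caccioppoli's inequality.}
Choose $\zeta\colon\Z^2\to[0,1]$ equal to $1$ on $\cQ_{R+2}$ and to $0$ outside $Q_{2R}$, with $|\nabla\zeta|\le2/R$. Set $\mathcal D=\|\nabla(\zeta w)\|_2$. The identity $\nabla w\,\nabla(\zeta^2w)=(\nabla(\zeta w))^2-w^+w^-(\nabla\zeta)^2$ gives
\[\tfrac12\partial_t\|\zeta w\|_2^2\le-c_-\mathcal D^2+C\|w\|_\infty^2+\|w\|_\infty\|f'\|_1.\]
So $\E\mathcal D^2\le CA^2$ by \eqref{e:stat}. Below, $\nabla w$ appears only on edges in $\cQ_{R+2}$, where its $\ell^2$ norm is at most $\mathcal D$.

\emph{Step 2: Testing with the corrector.}
The equations for $w$ and $\chi$ give
\[\partial_t\langle\xi w,\chi\rangle=\langle f',\xi\chi\rangle-\langle a\nabla w,\nabla(\xi\chi)\rangle+\langle q,\nabla(\xi w)\rangle.\]
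By \eqref{e:leibniz} and $\nabla\chi=\nabla v-e$, the right side equals $\langle\xi^-e,(a-\ahom_R)\nabla w\rangle+T_1+T_2+T_3$, where
\[T_1=\langle f',\xi\chi\rangle-\langle a\nabla w,\chi^+\nabla\xi\rangle,\qquad T_2=\langle q,w^+\nabla\xi\rangle,\qquad T_3=\langle\xi^-(\tilde a-a)\nabla v,\nabla w\rangle.\]
Since $V'(\nabla\eta)$ and $\nabla\eta$ are centered, we have $\E\big((a-\ahom_R)\nabla w\big)=\E\big(V'(\nabla\phi)-\ahom_R\nabla\phi\big)$. By \eqref{e:stat}, the expectation in the lemma is therefore $-\E(T_1+T_2+T_3)$.

\emph{Step 3: The error terms.}
As $\|\xi\|_\infty+\|\nabla\xi\|_2\le C/R$, we have $|T_1|\le CR^{-1}\|\chi\|_\infty(\|f'\|_1+\mathcal D)$. Hence \eqref{e:cor1} gives $\E|T_1|\le CA(\log R)/M$.

Next, write $T_2=\sum_{i=1}^2\langle q_i,h_i\rangle$, where $q_i(x)$ and $h_i(x)$ are the values of $q$ and of $w^+\nabla\xi$ on the edge $(x,x+e_i)$. The function $h_i$ vanishes outside $Q_{R+1}$. By Cauchy-Schwarz and \eqref{e:leibniz},
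\[|\langle q_i,h_i\rangle|\le\langle q_i,G_{R+1}q_i\rangle^{1/2}\|\nabla h_i\|_2,\qquad\|\nabla h_i\|_2\le CR^{-2}(\mathcal D+\|w\|_\infty).\]
Expanding in eigenvectors of $G_{R+1}$ and using \eqref{e:cor1}, we get
\[\E\langle q_i,G_{R+1}q_i\rangle\le Cs^{-2}\tr G_{R+1}\le Cs^{-2}R^2\log R.\]
Thus also $\E|T_2|\le CA(\log R)/M$.

Finally, $|\tilde a-a|\le C(|\nabla w|+s|\nabla v|)$ because $V''$ is Lipschitz. By \eqref{e:cor2} we have $|\xi^-\nabla v|\le CR^{-\alpha/2}=CM^{-2}$, and so
\[\E|T_3|\le CM^{-2}\,\E\big(\mathcal D^2+s\|\nabla v\|_2\,\mathcal D\big)\le CM^{-2}(A^2+MA).\qedhere\]
\end{proof}

We apply Lemma \ref{l:local} twice. The first application defines $\ahom$.

\begin{lemma}\label{l:ahom}
The limit $\ahom=\lim_{R\to\infty}\ahom_R\in[c_-,c_+]$ exists, and $|\ahom-\ahom_R|\le C(\log R)/M$.
\end{lemma}

\begin{proof}
Let $\eta'$ be the dynamics on $\T_{2R}$ with slope $s_{2R}e$, and take $\phi(x)=s_{2R}\,e\cdot x+\eta'(x)$ in Lemma \ref{l:local}. Here $f=-\overline{\eta'}/|\T_{2R}|$, and $A\le CM$ by \eqref{e:torus}. Choose a test function with $\sum_x\xi(x)\ge cR$. By \eqref{e:meanflux},
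\[cM|\ahom_{2R}-\ahom_R|\le|\ahom_{2R}-\ahom_R|\,s_{2R}\sum_x\xi(x)=\big|\E\langle\xi^-e,V'(\nabla\phi)-\ahom_R\nabla\phi\rangle\big|\le C\log R.\]
It remains to sum over dyadic scales.
\end{proof}

For the second application, let $\nu$ be as in Theorem \ref{t:ibp}, and consider the edge function
\[J=\E_\nu\big(V'(\nabla\phi)-\ahom\nabla\phi\big).\]

\begin{lemma}\label{l:J}
If $Q_{2R}(z)\subset Q_N$ and $\xi$ is a test function for $Q_R(z)$, then $|\langle\xi^-e,J\rangle|\le C_KR^{-\alpha/8}$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the oscillation of $\phi$ on $\cQ_{2R}(z)$. Lemma \ref{l:osc} gives $\E_\nu\mathcal O^2\le C_K\log^2R$. Condition on the $\sigma$-algebra $\mathcal F$ generated by the field outside $Q_{2R}(z)$. The conditional Hamiltonian is uniformly convex. Take its dynamics, and subtract the fixed value of the field at a corner of $\cQ_{2R}(z)$. After a translation, Lemma \ref{l:local} applies to this process, with $f$ the restriction of $\partial W$ to $Q_{2R}(z)$ and with
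\[A^2\le\E_\nu(\mathcal O^2\mid\mathcal F)+K^2+\log^2R.\]
Averaging over $\mathcal F$, we obtain
\[\big|\E_\nu\langle\xi^-e,V'(\nabla\phi)-\ahom_R\nabla\phi\rangle\big|\le C_K(\log^2R)/M.\]
Summation by parts gives $|\langle\xi^-e,\nabla\phi\rangle|\le C\mathcal O$. By Lemma \ref{l:ahom}, replacing $\ahom_R$ with $\ahom$ thus costs another $C_K(\log^2R)/M$.
\end{proof}

\subsection{Summation over scales}

\begin{proof}[Proof of Theorem \ref{t:ibp}]
Let $u=G_N(x,\cdot)$. Integration by parts in the variable $\phi(y)$ shows that $\E_\nu\nabla^*V'(\nabla\phi)(y)=\E_\nu\partial_yW$ for $y\in Q_N$. Also $\langle\nabla u,\nabla\phi\rangle=\phi(x)$. Hence
\[\langle\nabla u,J\rangle=\sum_yG_N(x,y)\,\E_\nu\partial_yW-\ahom\,\E_\nu\phi(x),\]
and we have to show that $|\langle\nabla u,J\rangle|\le C_K$.

We use a Whitney decomposition \cite[Chapter VI]{St70} of $\Omega=(-N,N)^2\setminus\{x\}$. It consists of dyadic squares $S_i$ tiling $\Omega$, with centers $z_i$ and sides $R_i$ such that $10R_i\le\dist(z_i,\Omega^c)\le CR_i$. It comes with a smooth partition of unity $\theta_i\ge0$ on $\Omega$, where $\theta_i$ is supported in $z_i+(-R_i,R_i)^2$ and its derivatives of order $k\le2$ are bounded by $CR_i^{-k}$. Let $I=\{i\colon R_i\ge4\}$, so that $z_i\in\Z^2$ for $i\in I$. With $\theta_*=1-\sum_{i\in I}\theta_i$,
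\[\langle\nabla u,J\rangle=\langle\theta_*^-\nabla u,J\rangle+\sum_{i\in I}\langle\theta_i^-\nabla u,J\rangle.\]

The first term involves only edges within bounded distance of $\Omega^c$. The sum of $|\nabla u|$ over these edges is bounded, by \eqref{e:green} near $x$ and by \eqref{e:layer} near the boundary. Since $\|J\|_\infty\le C_K$ by Lemma \ref{l:osc}, this term is bounded by $C_K$.

For $i\in I$, the function $u$ is positive and harmonic in $Q_{7R_i}(z_i)$. Let $\omega_i$ be its oscillation on $Q_{4R_i}(z_i)$. The difference estimates for harmonic functions \cite[Section 6.3]{LL10} give $|\nabla^ku|\le C\omega_iR_i^{-k}$ on $Q_{2R_i}(z_i)$ for $k=1,2,3$. So, for each $e$, the function $\theta_i\,(u(\cdot+e)-u)$ is $C\omega_i$ times a test function for $Q_{R_i}(z_i)$. Lemma \ref{l:J} yields
\[|\langle\theta_i^-\nabla u,J\rangle|\le C_K\,\omega_iR_i^{-\alpha/8}.\]

As $R^{-\alpha/8}$ is summable over dyadic $R\ge4$, it suffices to check that $\sum_{i\colon R_i=R}\omega_i\le C$ for each such $R$. Boundedly many squares of side $R$ lie within distance $CR$ of $x$, and for these $\omega_i\le C$ by \eqref{e:green}. The others lie within distance $CR$ of the boundary. For them, Harnack's inequality gives $\omega_i\le CR^{-2}\sum_{y\in S_i\cap\Z^2}u(y)$, and the total is bounded by \eqref{e:layer}.
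\end{proof}

\section{Comparison with the Gaussian free field}\label{s:comparison}

Let $\psi_N$ be the centered Gaussian field with covariance $2\pi G_N$. Set
\[\g=\frac1{2\pi\ahom},\qquad\psi=\sqrt\g\,\psi_N,\]
so that $\psi$ has covariance $G_N/\ahom$. Let $\phi$ have law $\mu_N$ and be independent of $\psi$. Recall the soft maximum $F_\beta$ from \eqref{e:softmax}.

\subsection{Interpolation}
We use $\sigma(r)=1/(1+e^{-r})$ as a smooth step function. Note that $\sigma'=\sigma(1-\sigma)$ and $1-\sigma(r)=\sigma(-r)$.

\begin{lemma}\label{l:interpolation}
For all $\beta\ge1$, $\lambda\in\R$ and $N$,
\[\E\,\sigma(F_\beta(\phi)-\lambda)\le C_\beta\,\E\,\sigma(F_\beta(\psi)-\lambda),\qquad\E\,\sigma(\lambda-F_\beta(\phi))\le C_\beta\,\E\,\sigma(\lambda-F_\beta(\psi)).\]
\end{lemma}

\begin{proof}
We have $\partial_x\,\sigma(F_\beta(X)-\lambda)=e^{U_x(X)}$, where
\[U_x(X)=\beta X(x)+\rho(F_\beta(X)),\qquad\rho(r)=\log\sigma'(r-\lambda)-\beta r.\]
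The derivative $\rho'(r)=1-2\sigma(r-\lambda)-\beta$ is decreasing and takes values in $[-1-\beta,0]$. The function $F_\beta$ is convex, and its gradient is a probability vector. Hence $U_x$ is concave and $\|\partial U_x\|_1\le2\beta+1$.

Let $X_t=\sqrt t\,\phi+\sqrt{1-t}\,\psi$ and $h(t)=\E\,\sigma(F_\beta(X_t)-\lambda)$. For $0<t<1$, Gaussian integration by parts in $\psi$ gives
\begin{align*}
h'(t)&=\frac12\sum_x\E\Big[e^{U_x(X_t)}\Big(\frac{\phi(x)}{\sqrt t}-\frac{\psi(x)}{\sqrt{1-t}}\Big)\Big]\\
&=\frac1{2\sqrt t}\sum_x\E\Big[e^{U_x(X_t)}\Big(\phi(x)-\frac1\ahom\sum_yG_N(x,y)\sqrt t\,(\partial_yU_x)(X_t)\Big)\Big].
\end{align*}
For each $x$, condition on $\psi$ and apply Theorem \ref{t:ibp} with $W(\phi)=U_x(\sqrt t\,\phi+\sqrt{1-t}\,\psi)$ and $K=2\beta+1$. This yields
\[|h'(t)|\le\frac{C_\beta}{\sqrt t}\sum_x\E\,e^{U_x(X_t)}=\frac{C_\beta}{\sqrt t}\,\E\,\sigma'(F_\beta(X_t)-\lambda)\le\frac{C_\beta}{\sqrt t}\min\{h(t),1-h(t)\}.\]
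Since $t^{-1/2}$ is integrable, $\log h$ and $\log(1-h)$ change by at most $C_\beta$ between $t=0$ and $t=1$.
\end{proof}

\subsection{The Gaussian soft maximum}
Write $\psi_N^*=\max_{Q_N}\psi_N$. In our normalization, \cite[Theorem 1.2]{BZ12} states that
\begin{equation}\label{e:BZ}
\E\psi_N^*=m_N+O(1).
\end{equation}
The result is formulated there for dyadic boxes. It extends to all $N$ because the expected maximum increases with the domain, by the Gibbs-Markov property and Jensen's inequality.

We recall how the argument of Dekking and Host \cite{DH91,BDZ11} strengthens \eqref{e:BZ}. The box $Q_{2N}$ contains two non-adjacent translates of $Q_N$. If $\tilde\psi_N^*$ is an independent copy of $\psi_N^*$, monotonicity in the domain gives $\E\psi_{2N}^*\ge\E\max(\psi_N^*,\tilde\psi_N^*)=\E\psi_N^*+\frac12\E|\psi_N^*-\tilde\psi_N^*|$. Hence
\begin{equation}\label{e:L1}
\E|\psi_N^*-m_N|\le C.
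\end{equation}

The next lemma is known, and much more is proved in \cite{BL18}. We include a short deduction from \eqref{e:L1}, which bounds level sets by a comparison with a larger box, in the spirit of \cite{DZ14}.

\begin{lemma}\label{l:gaussian}
For every $\beta\ge27$, the family $F_\beta(\psi_N)-m_N$, $N\ge2$, is tight.
\end{lemma}

\begin{proof}
The left tail is controlled by \eqref{e:L1}, since $F_\beta(\psi_N)\ge\psi_N^*$. For the right tail, let $n_k$ be the number of $x\in Q_N$ with $\psi_N(x)\ge m_N-k$. We claim that for all integers $k$ larger than an absolute constant,
\begin{equation}\label{e:levelset}
\PP(n_k\ge e^{13k})\le C/k.
\end{equation}

Let $Y(x)=\psi_{3^kN}(3^kx)$ for $x\in Q_N$. By \eqref{e:green} there is an absolute constant $C_0$ such that, for $x\ne y$,
\[\Cov(Y(x),Y(y))\le\Cov(\psi_N(x),\psi_N(y))+C_0,\qquad\Var Y(x)\ge\Var\psi_N(x)+k\log3-C_0.\]
Let $Z$ and $(Z_x)$ be independent standard Gaussians, independent of $\psi_N$. For large $k$ we can choose $\kappa_x\ge\sqrt k$ so that $X(x)=\psi_N(x)+\sqrt{C_0}\,Z+\kappa_xZ_x$ has the same variance as $Y(x)$. Slepian's lemma, the bound $m_{3^kN}\le m_N+3k$ and \eqref{e:L1} give
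\[\PP(\max X\ge m_N+4k)\le\PP(\psi^*_{3^kN}\ge m_N+4k)\le C/k.\]
On the other hand, $\PP(Z_x\ge5\sqrt k)\ge e^{-13k}$ for large $k$. So, given $\psi_N$ with $n_k\ge e^{13k}$, the event on the left has probability at least $\frac12(1-e^{-1})$. This proves \eqref{e:levelset}.

Let $\ell$ be a large power of two, and sum \eqref{e:levelset} over $k=\ell,2\ell,4\ell,\dots$. Since $n_k$ increases with $k$, with probability at least $1-C/\ell$ we have $n_k\le e^{26k}$ for all $k\ge\ell$, and also $\psi_N^*\le m_N+\ell$. On this event,
\[e^{\beta(F_\beta(\psi_N)-m_N)}\le e^{\beta\ell}n_\ell+\sum_{k\ge\ell}e^{-\beta k}n_{k+1}\le C_{\beta,\ell}.\qedhere\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\beta\ge\max(1,27/\sqrt\g)$. Since $F_\beta(\psi)=\sqrt\g\,F_{\beta\sqrt\g}(\psi_N)$, Lemma \ref{l:gaussian} shows that $F_\beta(\psi)-\sqrt\g\,m_N$ is tight. As $\sigma\ge\frac12$ on $[0,\infty)$, Lemma \ref{l:interpolation} gives, for either sign,
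\[\PP\big(\pm(F_\beta(\phi)-\sqrt\g\,m_N)\ge r\big)\le2C_\beta\,\E\,\sigma\big(\pm(F_\beta(\psi)-\sqrt\g\,m_N)-r\big).\]
The right side tends to $0$ as $r\to\infty$, uniformly in $N$. So $F_\beta(\phi)-\sqrt\g\,m_N$ is tight, and the same holds with $2\beta$ in place of $\beta$. Finally, $\sum_xe^{2\beta\phi(x)}\le e^{\beta\max\phi}\sum_xe^{\beta\phi(x)}$, and therefore
\[2F_{2\beta}(\phi)-F_\beta(\phi)\le\max_{x\in Q_N}\phi(x)\le F_\beta(\phi).\]
Both outer terms are tight after subtracting $\sqrt\g\,m_N$, and the theorem follows.
\end{proof}

\begin{remark}
Theorems \ref{t:main} and \ref{t:ibp} remain true if $V''$ is only H\"older continuous, with any exponent $\gamma\in(0,1)$. The regularity of $V''$ entered only through the term $T_3$ in Lemma \ref{l:local}. Take $M=R^{\alpha\gamma/4}$. Then H\"older's inequality and \eqref{e:cor2} give
\[\E|T_3|\le CR^{-1}R^{\gamma(1-\alpha/2)}\,\E\big(\mathcal D^{1+\gamma}\|\nabla v\|_2^{1-\gamma}+s^\gamma\|\nabla v\|_2\,\mathcal D\big)\le CM^{-2}(A^{1+\gamma}+M^\gamma A),\]
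which is at most the earlier bound. The rest is unchanged, with $\alpha\gamma/8$ in place of $\alpha/8$.
\end{remark}

\end{document}
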